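# Direct *CP* violation in the π→μ→e chain from electron–photon rescattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the spin–momentum correlations in $\mu^+$ and $\mu^-$ decay can differ in magnitude at first order in the weak interactions, without violating *CPT*. The required absorptive phase comes from Compton rescattering in radiative muon decay. In multi-Higgs doublet models we calculate the resulting energy-weighted asymmetry of the $\pi\to\mu\to e$ chain at order $\alpha^2$. We find $A_{CP}=-2.2\times10^{-6}\,{\rm Im}\,\epsilon$, where $\epsilon$ is the strength of charged scalar exchange relative to $W$ exchange. No flavor changing neutral currents are needed. We also calculate the leading rate asymmetry $\Delta_\pi$ in $\pi\to\mu\nu$. At these orders, existing data give $|A_{CP}|<5\times10^{-8}$ and $|\Delta_\pi|<6\times10^{-12}$ for any number of doublets.

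## I. Introduction

Muon storage rings test *CP* through the amplitudes $A_{\pi^\pm}$ of the spin precession signal of muons from $\pi^\pm$ decay [1,2]. From the CERN data Kaplan obtained [1]

$$-0.01<A_{CP}\equiv\frac{A_{\pi^+}-A_{\pi^-}}{A_{\pi^+}+A_{\pi^-}}<0.02 .\tag{1}$$

Pleitez [3] proposed multi-Higgs doublet models with flavor changing neutral currents (FCNC) as a source of *CP* violation in this chain. Assuming a value for the rescattering phase, he estimated a rate asymmetry $\Delta_\pi\sim10^{-7}$ in $\pi\to\mu\nu$. He argued that such effects are unconstrained as long as the $\pi^-$ and $\mu^-$ branching ratios are unmeasured, and he left their relation to $A_{CP}$ open.

There is an apparent obstacle to any sizable $A_{CP}$. The precession signal measures the correlation $\hat{\bf s}\cdot{\bf p}_e$ of the muon spin with the electron momentum. This correlation is even under reversal of spins and momenta, so its *CP*-odd part needs an absorptive phase. Tsai [4] concluded that in purely leptonic decays it cannot violate *CP* unless *CPT* is violated too. The review [5] mentions only the very small phases from weak rescattering in this chain.

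Here we show that QED supplies a phase, and we calculate its effect on $A_{CP}$ analytically. We also calculate the phase in $\Delta_\pi$. Both asymmetries are then bounded by existing data.

Several ingredients are known. The restrictions that *CPT* and unitarity place on partial rates are due to Refs. [6,7]. Bar-Shalom *et al.* [8] used them to calculate a second order weak asymmetry in semileptonic $B$ decay, and our treatment of the pion follows the same logic. Electromagnetic rescattering is known to generate *CP*-conserving triple products in radiative $\beta$ decay [9]. The analogous role of QCD phases in semileptonic *CP* asymmetries is reviewed in Ref. [10]. The *CP*-even muon spin asymmetry is known at order $\alpha^2$ [11]. To our knowledge, its *CP*-odd part has not been identified or calculated before.

## II. Multi-Higgs interactions at low energy

We take any number of doublets, heavy scalars, and massless left-handed neutrinos. The physical charged scalars couple through

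$$-{\cal L}_Y=\sum_H\left[\bar\nu_{L}Y_H\,l_R+\bar u(\lambda^L_HP_L+\lambda^R_HP_R)d\right]H^++{\rm H.c.},\tag{2}$$

with arbitrary complex couplings. Integrating out $W$ and $H$ at tree level and making a Fierz transformation gives

$${\cal L}=-2\sqrt2G_F\,[\bar e\gamma^\alpha(g_L^{ik}P_L+g_R^{ik}P_R)\mu]\,[\bar\nu_i\gamma_\alpha P_L\nu_k]+{\rm H.c.},\tag{3}$$

$$g_L^{ik}=\delta_{i\mu}\delta_{ke},\qquad g_R^{ik}=\sum_H\frac{(Y_H)_{i\mu}(Y_H)^*_{ke}}{4\sqrt2G_FM_H^2},\qquad \epsilon\equiv g_R^{\mu e}.\tag{4}$$

In the usual notation, $|g^S_{RR}|=2|\epsilon|$. We write $M=m_\mu$, $m=m_e$ and $\|g_R\|^2=\sum_{ik}|g_R^{ik}|^2$. We neglect $\mu\to e\gamma$ and $\mu\to3e$, so *CPT* makes the inclusive rates of $\mu^\pm\to e^\pm\nu\bar\nu$ equal.

The interaction (3) gives the Michel parameters $\rho=\delta=3/4$ and $\xi=(1-\|g_R\|^2)/(1+\|g_R\|^2)$. The TWIST limit $P^\pi_\mu\xi\delta/\rho>0.99909$ (90% C.L.) [12] therefore implies

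$$|\epsilon|\le\|g_R\|<0.022 .\tag{5}$$

To first order in the final state interaction, unitarity adds an absorptive part $iK{\cal M}$ to a decay amplitude ${\cal M}$, where

$$(K{\cal M})_f=\tfrac12\sum_g\int d\Phi_g\,{\cal T}_{fg}{\cal M}_g .\tag{6}$$

The tree scattering amplitude ${\cal T}$ is Hermitian, and so is $K$. The *CP*-conjugate decay is obtained by conjugating the couplings while keeping the explicit factor $i$.

## III. Consequences for pion decay

QCD and QED conserve each lepton flavor. Hence the asymmetry $\Delta_\pi=(\Gamma_+-\Gamma_-)/(\Gamma_++\Gamma_-)$ of the photon-inclusive rates for $\pi^\pm\to\mu^\pm\nu$ vanishes unless there is weak rescattering [6].

The tree amplitude for $\pi^+\to l^+\nu_i$ is $-i\sqrt2G_FV_{ud}^*f_\pi (F_l)_i\,\bar uP_Rv$. Here $F_l$ is a vector in neutrino flavor space,

$$(F_l)_i=m_l\delta_{il}+\frac{m_\pi^2}{m_u+m_d}\sum_H\frac{(Y_H)_{il}(\lambda_H^L-\lambda_H^R)^*}{2\sqrt2G_FV_{ud}^*M_H^2}.\tag{7}$$

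The rate is proportional to $\phi_lF_l^\dagger F_l$, with $\phi_l=(1-m_l^2/m_\pi^2)^2$.

Rescattering $\mu\nu_k\to\mu\nu_i$ cancels in the sum over the undetected neutrino, because that block of $K$ is Hermitian [7]. At lowest order only $e^+\nu_k\to\mu^+\nu_i$ remains. This is muon decay crossed, so it is fixed by Eq. (3).

In the $J=0$ wave, a vector current $J^\alpha$ reduces to $p_\pi^\alpha(p_\pi\cdot J)/m_\pi^2$. By the Dirac equation, the scattering amplitude is then $C_{ik}(\bar uP_Rv)_\mu(\bar uP_Rv)_e^*$, with

$$C=2\sqrt2G_F\left(2g_R-\frac{mM}{m_\pi^2}\,g_L\right).\tag{8}$$

Since $\int d\Phi_2|\bar uP_Rv|^2=m_\pi^2\phi_l/8\pi$, Eq. (6) gives $F_\mu\to F_\mu+i(m_\pi^2\phi_e/16\pi)\,CF_e$. Thus

$$\Delta_\pi=-\frac{m_\pi^2\phi_e}{8\pi}\,\frac{{\rm Im}(F_\mu^\dagger CF_e)}{F_\mu^\dagger F_\mu}.\tag{9}$$

The ratio $R=\phi_eF_e^\dagger F_e/(\phi_\mu F_\mu^\dagger F_\mu)=1.23\times10^{-4}$ is measured in $\pi^+$ decay [13]. The Cauchy–Schwarz inequality and Eq. (5) give

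$$|\Delta_\pi|\le\frac{\sqrt2G_Fm_\pi^2}{4\pi}\sqrt{\phi_e\phi_\mu R}\left(2\|g_R\|+\frac{mM}{m_\pi^2}\right)<6\times10^{-12}.\tag{10}$$

The quark couplings, the scalar masses and the number of doublets have dropped out. The bound lies more than four orders of magnitude below the estimate of Ref. [3], and it needs no $\pi^-$ branching ratio.

Equations (9) and (10) hold at order $\alpha^0$. We have not calculated the $e\nu\gamma$ cut, whose structure-dependent part escapes helicity suppression. With the radiative form factor $F_V\simeq0.025$, a dimensional estimate of it is $(\alpha/\pi)F_VG_Fm_\pi^2/4\pi\sim10^{-12}$.

## IV. Radiative muon decay and the chain asymmetry

### A. The observable

Angular momentum fixes the muon helicity in two-body pion decay, whatever the couplings in Eq. (2). For such muons, $A_{CP}$ must therefore arise in the muon decay.

We take as the signal the total laboratory energy of the decay electrons, with full acceptance. This equals the counting rate above a threshold, as used in Ref. [1], integrated over the threshold. Its oscillation amplitude is proportional to $|\langle O\rangle|/\langle E_e\rangle$, where $O=\hat{\bf s}\cdot{\bf p}_e$ and both averages refer to the muon rest frame.

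Let $N_\alpha$ be the neutrino current and $q$ the total neutrino momentum. Then

$$\int d\Phi_2\,N_\alpha N^*_\beta=\frac{q_\alpha q_\beta-q^2g_{\alpha\beta}}{12\pi}.\tag{11}$$

Since QED conserves parity, the unpolarized spectrum depends only on $\|g_L\pm g_R\|^2$. So $\langle E_e\rangle$ is the same for $\mu^+$ and $\mu^-$, and

$$A_{CP}=\frac{\langle O\rangle_++\langle O\rangle_-}{\langle O\rangle_+-\langle O\rangle_-},\qquad \langle O\rangle_+(g)=-\langle O\rangle_-(g^*).\tag{12}$$

Now $O$ is unchanged when spins and momenta are reversed. Time reversal invariance of QED then makes the dispersive contributions to $\langle O\rangle_-$ even under $g\to g^*$, and those linear in $K$ odd.

Through order $\alpha^2$ there is only one contribution of the second kind:

- The $e\nu\bar\nu$ amplitude has no QED cut, because $q^2\le(M-m)^2$.
- The $e\gamma\gamma\nu\bar\nu$ and $3e\,\nu\bar\nu$ amplitudes enter only at tree level.
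- The one-loop $e\gamma\nu\bar\nu$ amplitude has a single cut, $e\gamma\to e\gamma$.

The *CP*-odd part of $\langle O\rangle_-$ is therefore

$$\langle O\rangle_{\rm odd}=\frac1{2M\Gamma}\int d\Phi_4\;i\,{\cal M}^\dagger[O,K]{\cal M},\tag{13}$$

where ${\cal M}$ is the tree radiative amplitude and $K$ describes Compton scattering. For $O=1$ the commutator vanishes, as *CPT* requires. For our $O$ it need not vanish, because the electron and the photon exchange momentum.

### B. Amplitudes

Let $p$ be the muon momentum, $k$ the photon momentum, and $s=(p_e+k)^2$. We work in the $e\gamma$ rest frame, in units $\sqrt s=1$. From here on, $\delta=m/\sqrt s$ and $\kappa=1-\delta^2$, so that $k=\frac\kappa2(1,{\bf n})$.

Let $\xi$ be the two-spinor with spin along ${\bf n}$, and let $\eta=-i\sigma_2\xi^*$. In the chiral basis $(u_L,u_R)$, the electron helicity spinors are $u_+=(\delta\eta,\eta)$ and $u_-=(\xi,\delta\xi)$. The photon polarizations are defined by $\boldsymbol\sigma\cdot{\bf e}_+=\sqrt2\,\xi\eta^\dagger$ and ${\bf e}_-={\bf e}_+^*$. We order the (electron, photon) helicities as $(++,+-,-+,--)$.

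Put $\Gamma^\alpha=\gamma^\alpha(g_LP_L+g_RP_R)$. Up to a sign, the radiative amplitude is $2\sqrt2G_F\,e\,N_\alpha$ times

$$\bar u_e\left[\left(\frac{p_e\cdot\varepsilon^*}{p_e\cdot k}-\frac{p\cdot\varepsilon^*}{p\cdot k}+\frac{\not\!\varepsilon^*\!\not\! k}{2p_e\cdot k}\right)\Gamma^\alpha+\Gamma^\alpha\frac{\not\! k\!\not\!\varepsilon^*}{2p\cdot k}\right]u=\sqrt2\,(g_L{\sf L}^\alpha u_L+g_R{\sf R}^\alpha u_R),\tag{14}$$

where $u$ is the muon spinor. Define $z=\xi^\dagger(p\cdot\sigma)\xi$ and $j=-\xi^\dagger(p\cdot\sigma)\eta/(\kappa z)$. Then

$${\sf L}^\alpha=\begin{pmatrix}\delta\eta^\dagger\bar\sigma^\alpha(j+\eta\xi^\dagger/z)\\ \delta j^*\eta^\dagger\bar\sigma^\alpha\\ \xi^\dagger\bar\sigma^\alpha(j+\eta\xi^\dagger/z)\\ (j^*\xi^\dagger+\eta^\dagger)\bar\sigma^\alpha\end{pmatrix},\qquad
{\sf R}^\alpha=\begin{pmatrix}(j\eta^\dagger-\xi^\dagger)\sigma^\alpha\\ \eta^\dagger\sigma^\alpha(j^*-\xi\eta^\dagger/z)\\ \delta j\xi^\dagger\sigma^\alpha\\ \delta\xi^\dagger\sigma^\alpha(j^*-\xi\eta^\dagger/z)\end{pmatrix}.\tag{15}$$

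These obey the Ward identities

$$q\cdot{\sf L}\,u_L=M{\sf U}u_R-m{\sf V}u_L,\qquad q\cdot{\sf R}\,u_R=M{\sf V}u_L-m{\sf U}u_R,\tag{16}$$

where, with $f=1-1/z$,

$${\sf U}=(\delta j\eta^\dagger,\ \delta j^*\eta^\dagger,\ j\xi^\dagger,\ j^*\xi^\dagger+f\eta^\dagger),\qquad {\sf V}=(j\eta^\dagger-f\xi^\dagger,\ j^*\eta^\dagger,\ \delta j\xi^\dagger,\ \delta j^*\xi^\dagger).$$

Primes will denote quantities after rescattering. Define

$$a=\xi'^\dagger\xi,\quad b=\eta'^\dagger\xi,\quad x=|a|^2,\quad y=|b|^2=1-x,\quad \beta=\kappa y,\quad D=1-\beta .$$

The two Compton diagrams sum to ${\cal T}=2e^2c/D$, with

$$c=\begin{pmatrix}-a(1-\delta^2y)&\delta^2a^*b^{*2}&-\delta a^2b&\delta^3yb^*\\ \delta^2a^*b^2&-a^{*3}&\delta b^3&-\delta a^{*2}b\\ \delta a^2b^*&-\delta b^{*3}&-a^3&\delta^2ab^{*2}\\ -\delta^3yb&\delta a^{*2}b^*&\delta^2ab^2&-a^*(1-\delta^2y)\end{pmatrix}.\tag{17}$$

Rows label the final state. As a check, $\sum|c_{fg}|^2=2(D+D^3-4\delta^2xy)$, which is the Klein–Nishina formula. By Eq. (6), $K$ acts as $\alpha\kappa/2$ times the angular average with kernel $c/D$.

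### C. Spin sums

Let $S^\mu$ be the muon spin vector. The commutator in Eq. (13) supplies the factor $O'-O=-S\cdot(k-k')$, while $u_Lu_R^\dagger=\frac12[M+(p\cdot\sigma)(S\cdot\bar\sigma)]$. The integrated result does not depend on the spin direction, so we may replace $S^\mu S^\nu$ by $\frac13(p^\mu p^\nu/M^2-g^{\mu\nu})$. This gives

$$(O'-O)\,u_Lu_R^\dagger\to\frac\kappa6Z,\qquad Z=(p\cdot\sigma)(\xi\xi^\dagger-\xi'\xi'^\dagger)-\frac{z-z'}2 .\tag{18}$$

Only the interference of $g_L$ and $g_R$ is odd under $g\to g^*$. It enters Eq. (13) with the factor $-2\,{\rm Im}\sum_{ik} g_L^{ik}g_R^{ik*}=2\,{\rm Im}\,\epsilon$.

For the $g_{\alpha\beta}$ term of Eq. (11) we use $\bar\sigma^\alpha X\sigma_\alpha=2\,{\rm Tr}X$. For the $q_\alpha q_\beta$ term we use Eq. (16). Since $[O,K]$ is anti-Hermitian, that term is $M^2-m^2$ times the interference of ${\sf U}$ and ${\sf V}$.

Define

$$\bar z=\frac{z+z'}2,\qquad \varrho=\bar z-p_0y,\qquad \tau=\xi^\dagger(p\cdot\sigma)\xi' .$$

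All spinor products then reduce by means of

$$\begin{gathered}\kappa zbj=\tau-a^*z,\qquad \kappa z'bj'=az'-\tau^*,\qquad {\rm Re}(a\tau)=\varrho,\qquad |\tau|^2=zz'-M^2y,\\
\xi^\dagger Z^\dagger\xi'=(\eta^\dagger Z^\dagger\eta')^*=\tau-a^*\bar z,\qquad \xi^\dagger Z^\dagger\eta'=b^*(2p_0-\bar z),\qquad \eta^\dagger Z^\dagger\xi'=b\bar z .\end{gathered}\tag{19}$$

The imaginary parts of the helicity sums are proportional to ${\bf p}\cdot({\bf n}\times{\bf n}')$ and average to zero. The real parts are

$${\rm Re}\sum_{fg}c_{fg}\,{\sf L}^\alpha_gZ\,{\sf R}'^\dagger_{f\alpha}=\frac{2\delta\,{\cal G}}{\kappa zz'},\qquad {\rm Re}\sum_{fg}c_{fg}\,{\sf U}_gZ^\dagger{\sf V}'^\dagger_f=\frac{\delta\,{\cal S}}{\kappa zz'},\tag{20}$$

where

$${\cal G}=8\varrho^2-4\bar z\varrho(x-\delta^2y)-2(1+D^2)(zz'-M^2y)+\beta(\beta^2+2\delta^2y)\bar z,\tag{21}$$

$$\begin{aligned}{\cal S}={}&zz'\left[\bar z(\beta^2+2-6x)-2p_0y(2+D)+2D\right]+M^2y\left[4p_0y+\bar z(4x-3\beta)-2D\right]\\&+4\bar z^2\varrho-4\varrho^2+2\bar z\varrho(x-y)+2\beta D\bar z^2-\beta\delta^2y\bar z .\end{aligned}\tag{22}$$

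Both vanish for forward scattering, as a commutator must. For a muon at rest in this frame, $j=0$ and only $c_{++,--}$ contributes to ${\cal S}$. It gives $-\beta\delta^2yM(M-1)^2$, in agreement with Eq. (22).

### D. Angular averages

Let $E$ be the $e\gamma$ energy in the muon rest frame, and define

$$\gamma=\cosh\chi=\frac E{\sqrt s},\qquad \sinh^2\psi=y\sinh^2\chi,$$

$$h_y=\frac{2\psi}{\sinh2\psi},\qquad h=\frac{2\chi}{\sinh2\chi},\qquad \Lambda=\gamma^2h .$$

Since $z=p_0-{\bf p}\cdot{\bf n}$, the averages over the direction of ${\bf p}$ at fixed $y$ are $\langle\bar z\rangle=p_0$ and

$$\begin{gathered}\Big\langle\frac{M^2}{zz'}\Big\rangle=h_y,\qquad\Big\langle\frac{p_0\bar z}{zz'}\Big\rangle=\Lambda,\qquad\Big\langle\frac{\bar z^2}{zz'}\Big\rangle=x+y\Lambda,\\ \Big\langle\frac{\bar z^3}{p_0zz'}\Big\rangle=1+y^2(\Lambda-1)+\frac{xy}2(1-h).\end{gathered}\tag{23}$$

The first of these follows with one Feynman parameter. For the others, expand $\bar z$ and average over the azimuth of ${\bf n}'$ about ${\bf n}$.

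With $\Omega=\langle\varrho^2/zz'\rangle=x+\gamma^2y(yh_y-h)$, we obtain

$$\langle{\cal S}/zz'\rangle=p_0S_3+S_2+S_1/p_0,\qquad\langle{\cal G}/zz'\rangle=G_2+G_1/p_0,$$

$$\begin{aligned}S_3&=\beta^2+2y\beta-2y-2y^2+hy(2x-3\beta)+4y^2h_y,\\
S_2&=2D(1-yh_y)-4\Omega+2x(x-y)+2\beta D(x+y\Lambda),\\
S_1&=-\beta\delta^2y\Lambda,\\
G_2&=8\Omega-4x(x-\delta^2y)-2(1+D^2)(1-yh_y),\\
G_1&=\beta(\beta^2+2\delta^2y)\Lambda .\end{aligned}\tag{24}$$

We now restore units, keeping $p_0=ME/s$ dimensionless. The remaining phase space and the total width are

$$\frac{ds}{2\pi}\,\frac{\sqrt{E^2-s}\,dE}{4\pi^2}\,\frac\kappa{8\pi},\qquad \Gamma=\frac{G_F^2M^5}{192\pi^3}(1+\|g_R\|^2).$$

Collecting the factors in Eq. (13) gives

$$\langle O\rangle_{\rm odd}=-\frac{\alpha^2m}{18\pi}\,\frac{I\;{\rm Im}\,\epsilon}{1+\|g_R\|^2},\tag{25}$$

$$\begin{aligned}I=-\frac{24}{M^6}\int_{m^2}^{M^2}\!ds\,\kappa^2&\int_{\sqrt s}^{(M^2+s)/2M}\!dE\,\sqrt{E^2-s}\int_0^1\frac{dy}D\\ &\times\left[(M^2-m^2)\Big(p_0S_3+S_2+\frac{S_1}{p_0}\Big)-2q^2\Big(G_2+\frac{G_1}{p_0}\Big)\right],\end{aligned}\tag{26}$$

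where $q^2=M^2+s-2ME$. This expression is exact in $m/M$. It is infrared finite because of the factor $\kappa^2$, so no cut on the photon energy is needed.

### E. Small electron mass

Set $M=1$, $L=\ln(M^2/m^2)$ and $\ell=\ln(s/m^2)$. We have $yh_y\le h$, and $h=O(s/E^2)$ up to a logarithm. Hence only the first four terms of $S_3$ produce a $ds/s$ singularity. We keep their exact mass dependence:

$$\Psi\equiv-\kappa^2\int_0^1\frac{dy}D(\beta^2+2y\beta-2y-2y^2)=\Big(\frac2\kappa-\kappa\Big)\ell-2-\kappa+2\kappa^2+\frac{\kappa^3}2 .\tag{27}$$

Their contribution to $I$ is $\int ds\,(1-s)^3\Psi/s$. To evaluate it, add and subtract the asymptotic form $\ell-\frac12$ and use

$$\int_{m^2}^\infty\frac{ds}s\Big(\Psi-\ell+\frac12\Big)=\frac{\pi^2}3-\frac{23}{12}.$$

In all other terms we may let $\delta\to0$, except inside $\ell$. The resulting error in $I$ is $O(m^2)$ times logarithms. The $y$ integrals become

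$$\begin{aligned}\kappa^2\!\int S_3\,dy/D&\to-\Psi+h\ell+\tfrac{11}2h+4Q,\\
\int S_2\,dy/D&\to-\tfrac53-\tfrac{10}3\Lambda-2H_1-4\gamma^2Q,\\
\int G_2\,dy/D&\to-2(1-h)\ell+5+8\Lambda+(8\gamma^2+2)Q+4H_1-2H_2,\\
\int G_1\,dy/D&\to\Lambda\big(\ell-\tfrac{11}6\big),\end{aligned}\tag{28}$$

and $S_1$ drops out. Here $H_n=\int_0^1y^nh_y\,dy$ and $Q=\int_0^1(y^2h_y-h)\,dy/(1-y)$. Using $h_y\,dy=2\psi\,d\psi/\sinh^2\chi$, one finds

$$\begin{gathered}H_0=\frac{\chi^2}{\sinh^2\chi},\qquad H_n=\frac{2\Lambda-1/n-(2n-1)H_{n-1}}{2n\sinh^2\chi},\\ Q=\frac4{\sinh2\chi}\int_0^\chi\psi\tanh\psi\,d\psi-H_0-H_1 .\end{gathered}\tag{29}$$

The variables $X=E+\sqrt{E^2-s}$ and $r=e^{-2\chi}$ map the phase space onto the unit square:

$$s=X^2r,\qquad q^2=(1-X)(1-Xr),\qquad \sqrt{E^2-s}\;ds\,dE=\tfrac14X^3(1-r)^2\,dX\,dr .$$

The $X$ integrals are elementary. They leave $Q$, $H_1$ and $H_2$ with the respective weights

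$$-\frac{(1-r)^4(13+8r)}{10r},\qquad \frac{(1-r)^2(27-8r)}5,\qquad -\frac{2(1-r)^2(3-2r)}5 .$$

After integration by parts, the $r$ integrals can be done term by term in a power series. They give:

| Term in Eq. (28) | Contribution to $I$ |
|---|---|
| $\Psi$ | $\frac12L^2-\frac73L+\frac{49}{36}+\frac{\pi^2}3$ |
| $h\ell$ in $S_3$ | $-\frac32L+\frac92$ |
| $(1-h)\ell$ in $G_2$ | $\big(\frac{58}9-\frac{2\pi^2}3\big)L-\frac{233}{12}+\frac{5\pi^2}9+12\zeta(3)$ |
| $G_1$ | $\frac1{24}L-\frac16$ |
| $Q$ | $1+\frac{5\pi^2}9-4\zeta(3)$ |
| $H_1$ | $24\zeta(3)-\frac{509}{18}$ |
| $H_2$ | $\frac{259}9-24\zeta(3)$ |
| remaining terms | $-\frac{91}{36}$ |

At tree level, $\langle O\rangle_-=-(M/20)(1-\|g_R\|^2)/(1+\|g_R\|^2)$. Summing the table and using Eqs. (12) and (25), we obtain our main result:

$$\boxed{\begin{gathered}A_{CP}=-\frac{10\alpha^2}{9\pi}\,\frac mM\,\frac{{\rm Im}\,\epsilon}{1-\|g_R\|^2}\;I,\\ I=\frac{L^2}2+\Big(\frac{191}{72}-\frac{2\pi^2}3\Big)L+8\zeta(3)+\frac{13\pi^2}9-\frac{59}4 .\end{gathered}}\tag{30}$$

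The corrections are of relative order $\alpha$ and $m^2/M^2$, up to logarithms. Equation (30) is of first order in the weak interactions. Weak rescattering, which we have not included here, carries a factor $G_FM^2/4\pi\simeq10^{-8}$ times *CP*-odd products of the new couplings.

### F. Size of the effect

For muon decay, $L=10.66$ and $I=24.1$. With Eq. (5),

$$A_{CP}=-2.2\times10^{-6}\,{\rm Im}\,\epsilon,\qquad |A_{CP}|<5\times10^{-8}.\tag{31}$$

At this order the asymmetry is nonzero if and only if

$${\rm Im}\sum_H\frac{(Y_H)_{\mu\mu}(Y_H)^*_{ee}}{M_H^2}\ne0 .\tag{32}$$

FCNC are therefore neither necessary nor sufficient for it. One charged scalar with diagonal couplings and a relative phase between them is enough. The asymmetry vanishes if each $Y_H$ is proportional to the lepton mass matrix. Electric dipole moments can restrict the phase further, in a way that depends on the neutral scalar sector [14].

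We can now answer the question left open in Ref. [3]. In general $\Delta_\pi$ does not determine $A_{CP}$, because only Eq. (9) involves the quark couplings. For scalars that couple only to leptons, $(F_l)_i=m_l\delta_{il}$. Setting $\phi_e\simeq1$, the two leading order results then give

$$\Delta_\pi=-\frac{G_Fm_\pi^2}{\sqrt2\pi}\,\frac mM\,{\rm Im}\,\epsilon=-2.5\times10^{-10}\,{\rm Im}\,\epsilon,\qquad \frac{A_{CP}}{\Delta_\pi}\simeq9\times10^3 .\tag{33}$$

With the masses and couplings replaced, Eqs. (25) and (26) also apply to $\tau\to e\nu\bar\nu$ and $\tau\to\mu\nu\bar\nu$.

## V. Conclusions

A purely leptonic decay can violate *CP* in its spin–momentum correlation at first order in the weak interactions. The *CPT* argument against this [4] holds through order $\alpha$. It fails at order $\alpha^2$, where the electron can scatter off a photon radiated in the same decay.

Equation (30) gives the resulting energy-weighted chain asymmetry for any interaction of the form (3), and Eq. (9) gives the leading pion rate asymmetry. Neither contains an unknown rescattering phase. We have not calculated the dependence of $A_{CP}$ on an energy threshold, which follows from Eq. (13) with a different weight $O$.

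The allowed asymmetry is about five orders of magnitude below the sensitivity of Eq. (1). The transverse positron polarization [15] thus remains the practical probe of ${\rm Im}\,\epsilon$. An energy-weighted chain asymmetry near the present sensitivity could not be explained by heavy Higgs doublets.
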